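\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Bb}{\tilde{\mathsf{B}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Ff}{\tilde{\mathsf{F}}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Quantum toroidal $R$-matrices from the tetrahedron equation}
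\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tetrahedron equation, quantum dilogarithm, vertex operator,
quantum toroidal algebra, $R$-matrix}

\begin{document}
\begin{abstract}
A spectral parameter dependent solution of the tetrahedron equation is
constructed with a free boson field on each line. The $N\times N\times N$
cube made of this solution, closed with a twist in one direction, is shown
to be an $R$-matrix for the quantum toroidal algebra of $\mathfrak{gl}_N$.
For $N=1$ it is the universal $R$-matrix in the Fock representation, up to
a scalar. Closing two directions gives commuting transfer matrices for a
model whose space is a two-dimensional lattice times a circle.
\end{abstract}

\maketitle

\section{Introduction and notation}

Zamolodchikov's tetrahedron equation (TE) \cite{Z} is a local condition
for the commutativity of the layer transfer matrices of a three-dimensional
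lattice model \cite{BSt}. When one direction of the lattice is closed into a
cycle of length $N$, a solution of the TE turns into a solution of the
Yang--Baxter equation (YBE), and $N$ determines the rank of a quantum group.

Kashaev and Volkov \cite{KV} proposed to explain the quantum group itself
in this way. Their solution of the TE has one Weyl pair on each line. It is
the product of a monomial substitution and a quantum dilogarithm. They
represented $U_q(\mathfrak{sl}_N)$ on $N^2$ lines and, subject to a
conjectural identity, recognized an $N\times N\times N$ cube as the
universal $R$-matrix. Such realizations and factorizations were later
established by cluster methods \cite{SS,Ip}. Three-dimensional
descriptions have also been found for $R$-matrices of quantum affine
algebras and superalgebras \cite{BS,KOS}, and many further solutions of the
TE are now known, see \cite{IKSTY,BKMS} and references there. In all these
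constructions a line carries finitely many degrees of freedom.

The next class of quantum groups is that of the quantum toroidal algebras
\cite{GKV,DI}. They have two loop directions and two deformation parameters.
Their simplest $R$-matrix acts in the product of two Fock spaces
\cite{GdG,GN}, and is the $q$-deformation of the instanton $R$-matrix of
Maulik and Okounkov \cite{MO}. As far as we know, no solution of the TE has
been found behind these $R$-matrices.

Here we construct one. We replace the Weyl pair by a pair of vertex
operators, define the quantum dilogarithm of a vertex operator, and prove
the five-term identity for it. This gives a solution of the TE in Fock
spaces (Theorem~\ref{thTE}), whose degree zero part is the solution of
\cite{KV}. It depends on one deformation parameter $q$. The second
parameter of the toroidal algebra appears only when the lattice is closed,
as a rotation of the circle on which the boson lives. The twisted trace
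over $N$ layers solves the YBE (Theorem~\ref{thYBE}), and a second trace
gives commuting transfer matrices (Theorem~\ref{thT}). The term of first
order in the spectral parameter produces the currents of the toroidal
algebra of $\mathfrak{gl}_N$, acting on $N^2$ bosons. The
$N\times N\times N$ cube intertwines tensor products of these
representations (Theorem~\ref{thR}).

As in \cite{KV}, all operators are formal power series in the spectral
parameters. For $N=1$ we identify the cube with the image of the universal
$R$-matrix, up to a scalar. For $N>1$ we prove the intertwining property
and the YBE, but we do not compare the cube with the universal element.

Several ingredients come from earlier work. The passage from the five-term
identity to the TE, and from there to the YBE, follows \cite{KV}. The
integrals in our dilogarithm have the form of Shiraishi's free field
Macdonald operators \cite{Sh,FHHSY} at equal Macdonald parameters, with
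noncommuting zero modes added. Vertex operators serve as cluster variables
in the formalism of chiral cluster seeds \cite{BBF}. Our residue calculation
is of the kind met in $K$-theoretic wall-crossing \cite{OS,KLT}. The
representations are of the Wakimoto type \cite{AOS,FJM}, and we claim no
novelty for them.

Throughout, $q$ is a complex number with $|q|>1$ and with a chosen square
root, $p$ is an indeterminate, and $\KK=\mathbb{C}((p))$. We put
\[
\nu=q-q^{-1},\qquad g(z,w)=\frac{qz-q^{-1}w}{z-w}.
\]
The space attached to a \emph{line} is
\[
\Hh=\KK[t,t^{-1},a_1,a_2,\ldots],\qquad \deg t=0,\quad\deg a_n=n,
\]
and $D$ is the degree operator. The variables in $\Hh^{\otimes d}$ are $t_i$
and $a_{i,n}$. The \emph{exponent} of a monomial is the vector in $\ZZ^d$ of
the powers of $t_1,\ldots,t_d$. Subscripts of an operator show the tensor
factors in which it acts, and $a{:}j$ means the $j$-th part of the $a$-th
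factor. The letters $x,y,y',r$ are formal variables. The sign $\oint$ means
integration in every variable $z$ with the measure $dz/(2\pi\mathrm{i}z)$,
over the unit circle unless we say otherwise.

\section{A solution of the tetrahedron equation in Fock spaces}

Let $\uu$ be the multiplication by $t$, and $\vv$ the substitution
$t\mapsto q^{-1}t$, so that $\uu\vv=q\vv\uu$. We promote monomials in these
operators to vertex operators.

Let $\Lambda=\ZZ[q^{\pm1},p^{\pm1}]$, with $q$ regarded as a symbol. For
$\alpha\in\Lambda$ write $\alpha^{(n)}=\alpha(q^n,p^n)$ and
$\bar\alpha=\alpha^{(-1)}$. Note that $\alpha^{(0)}$ is an integer. A
\emph{label} is a formal sum $\lambda=\sum_{i=1}^d(\alpha_iu_i+\beta_iv_i)$
with coefficients in $\Lambda$. Its vertex operator in $\Hh^{\otimes d}$ is
\[
\lambda(z)=[\lambda]\,
\exp\Bigl(\sum_{i,\,n>0}\frac{q^n-q^{-n}}{n}\,\alpha_i^{(n)}a_{i,n}z^n\Bigr)
\exp\Bigl(-\sum_{i,\,n>0}\beta_i^{(-n)}z^{-n}
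\frac{\partial}{\partial a_{i,n}}\Bigr),
\]
where
\[
[\lambda]=\prod_i q^{-\alpha_i^{(0)}\beta_i^{(0)}/2}\,
\uu_i^{\alpha_i^{(0)}}\vv_i^{\beta_i^{(0)}}.
\]
Thus $(m\lambda)(z)=\lambda(mz)$ for a monomial $m\in\Lambda$. The normal
product $\no{\lambda_1(z_1)\cdots\lambda_n(z_n)}$ is
$[\lambda_1+\cdots+\lambda_n]$ times all the exponentials, with the
derivatives placed on the right. Its matrix elements are Laurent polynomials
in the $z_i$, and $\no{\lambda(z)\mu(z)}=(\lambda+\mu)(z)$.

If $\mu=\sum_i(\alpha_i'u_i+\beta_i'v_i)$ is another label, put
\[
\pr\lambda\mu=\sum_i\bar\beta_i\alpha_i'.
\]
For $\alpha=\sum_mn_mm\in\Lambda$, where $m$ runs over monomials, put
\[
\varphi_\alpha(z)=\prod_m\Bigl(\frac{1-qmz}{q-mz}\Bigr)^{n_m}.
\]
As rational functions, $\varphi_\alpha(z)\varphi_{\bar\alpha}(z^{-1})=1$.
Reordering the exponentials and the Weyl operators gives
\begin{equation}\label{wick}
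\begin{gathered}
\lambda(z)\mu(w)=c_{\lambda\mu}(z,w)\,\no{\lambda(z)\mu(w)},\\
c_{\lambda\mu}(z,w)=q^{(\pr\lambda\mu+\pr\mu\lambda)^{(0)}/2}\,
\varphi_{\pr\lambda\mu}(w/z),
\end{gathered}
\end{equation}
with $c_{\lambda\mu}$ expanded in powers of $w/z$. The product of two normal
products has one such factor for each pair of vertex operators.

Call $\lambda$ a \emph{root} if $\pr\lambda\lambda=-\nu$. Write
$\lambda\to\mu$ if $\pr\lambda\mu=-q^{-1}$ and $\pr\mu\lambda=q$. If
$\lambda\to\mu$ are roots, then $\lambda+\mu$ is a root, and we have the
equalities of rational functions
\begin{equation}\label{contr}
\begin{gathered}
c_{\lambda\lambda}(z,w)=c_{\mu\mu}(z,w)=\frac1{g(z,w)g(w,z)},\\
c_{\lambda\mu}(z,w)=c_{\mu\lambda}(w,z)=g(z,w).
\end{gathered}
\end{equation}

The \emph{dilogarithm} of a root $\lambda$ is the series
\begin{equation}\label{Psi}
\Psi(x,\lambda)=\sum_{n=0}^\infty\frac{x^n}{n!\,\nu^n}
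\oint\frac{\no{\lambda(z_1)\cdots\lambda(z_n)}}
{\prod_{i\ne j}g(z_i,z_j)}.
\end{equation}
The weight is regular on the contour and homogeneous of degree zero. Hence
each coefficient is a well defined operator which preserves the degree, and
the common radius of the circles can be chosen freely. For the same reason
\begin{equation}\label{scale}
\Psi(x,m\lambda)=\Psi(x,\lambda)\quad\text{for every monomial }m\in\Lambda.
\end{equation}
By eqn~(\ref{wick}), the dilogarithms of $\lambda$ and $\mu$ commute if
$\pr\lambda\mu=\pr\mu\lambda=0$.

In degree zero the integral in eqn~(\ref{Psi}) is the Hall--Littlewood
constant term \cite{Mac}. There we recover the ordinary quantum dilogarithm
\cite{FK}:
\begin{equation}\label{degzero}
\Psi(x,\lambda)\big|_{D=0}=\sum_{n=0}^\infty
\frac{(-qx[\lambda])^n}{(1-q^2)(1-q^4)\cdots(1-q^{2n})}.
\end{equation}
Its five-term identity persists in all degrees.

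\begin{Proposition}\label{prpent}
If $\lambda\to\mu$ are roots, then
\begin{equation}\label{pentagon}
\Psi(x,\lambda)\Psi(y,\mu)=
\Psi(y,\mu)\Psi(xy,\lambda+\mu)\Psi(x,\lambda).
\end{equation}
\end{Proposition}

\begin{proof}
Choose $1<\rho<|q|$. By eqns~(\ref{wick}),~(\ref{contr}), a matrix element
of the coefficient of $x^my^n$ in the l.h.s.\ is
\[
\frac1{m!\,n!\,\nu^{m+n}}\oint_{|z_i|=\rho,\ |w_j|=1}
\frac{\prod_{i,j}g(z_i,w_j)}
{\prod_{i\ne i'}g(z_i,z_{i'})\prod_{j\ne j'}g(w_j,w_{j'})}\,P(z,w).
\]
Here $P$ is the corresponding matrix element of
$\no{\lambda(z_1)\cdots\lambda(z_m)\mu(w_1)\cdots\mu(w_n)}$. It is a Laurent
polynomial, symmetric in the $z_i$ and in the $w_j$.

Fix distinct $w_j$, and shrink the circles of $z_1,\ldots,z_m$, one after
another, to the radius $\rho^{-1}$. The poles $z_i=q^{\pm2}z_{i'}$ are not
crossed, since $\rho<|q|$. At a pole $z_i=w_j$, the form
$g(z_i,w_j)\,dz_i/z_i$ has residue $\nu$. When such a residue has been taken,
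denote the common value of $z_i$ and $w_j$ by $\zeta$. The factors which
join $\zeta$ to a remaining variable $z$, to a remaining variable $w$, and
to another such variable $\zeta'$ are, respectively,
\begin{equation}\label{factors}
\frac1{g(\zeta,z)},\qquad\frac1{g(w,\zeta)},\qquad
\frac1{g(\zeta,\zeta')g(\zeta',\zeta)}.
\end{equation}
The first has its only pole at $z=q^2\zeta$, which is not crossed. So each
$w_j$ is used at most once, and no other residues occur.

There are $\binom mk\,n!/(n-k)!$ terms with $k$ residues. They are regular on
the final contours $|z|=\rho^{-1}$, $|\zeta|=|w|=1$, and their integrals are
equal by symmetry. Their total numerical coefficient is
\[
\frac1{(n-k)!\,\nu^{n-k}}\cdot\frac1{k!\,\nu^k}\cdot
\frac1{(m-k)!\,\nu^{m-k}}.
\]
In $P$, each pair $\lambda(\zeta),\mu(\zeta)$ has become
$(\lambda+\mu)(\zeta)$. The last factor in (\ref{factors}) gives the weight
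of eqn~(\ref{Psi}) for the variables $\zeta$. The factors joining variables
of different kinds are, by eqn~(\ref{contr}),
\begin{gather*}
\frac1{g(\zeta,z)}=c_{\lambda+\mu,\lambda}(\zeta,z),\qquad
\frac1{g(w,\zeta)}=c_{\mu,\lambda+\mu}(w,\zeta),\\
g(z,w)=c_{\mu\lambda}(w,z).
\end{gather*}
Their expansions in $z/\zeta$, $\zeta/w$ and $z/w$ have radii of convergence
$|q|^2$, $|q|^2$ and $1$, so they converge on the final contours. We have
obtained the product of the terms of orders $n-k$, $k$ and $m-k$ of the
three factors in the r.h.s.\ of eqn~(\ref{pentagon}). It remains to sum
over $k$.
\end{proof}

Next we need linear substitutions. Let $\sigma u_i=\sum_j\alpha_{ij}u_j$ be
an invertible $\Lambda$-linear map. Extend it to the span of the $v_i$ so as
to preserve the pairing. The \emph{substitution} defined by $\sigma$ is the
algebra automorphism of $\Hh^{\otimes d}$
\[
t_i\mapsto\prod_jt_j^{\alpha_{ij}^{(0)}},\qquad
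a_{i,n}\mapsto\sum_j\alpha_{ij}^{(n)}a_{j,n}.
\]
Conjugation by it replaces each label $\lambda$ in a normal product by
$\sigma\lambda$.

Let $\F$ be the substitution in $\Hh^{\otimes3}$ defined by the involution
\begin{equation}\label{sigma}
\begin{aligned}
\sigma\colon\ &(u_1,u_2,u_3)\mapsto(u_1,\ u_1+u_3,\ u_2-u_1),\\
&(v_1,v_2,v_3)\mapsto(v_1+v_2-v_3,\ v_3,\ v_2).
\end{aligned}
\end{equation}
It satisfies the constant TE
\begin{equation}\label{FTE}
\F_{1,2,4}\F_{1,3,5}\F_{2,3,6}\F_{4,5,6}=
\F_{4,5,6}\F_{2,3,6}\F_{1,3,5}\F_{1,2,4},
\end{equation}
since both sides send $u_1,\ldots,u_6$ to
\[
u_1,\quad u_1+u_4,\quad u_1+u_4+u_6,\quad u_2-u_1,\quad
u_2+u_5-u_1-u_4,\quad u_3-u_2.
\]
The label
\[
X=v_1-v_3-qu_1+qu_2-q^{-1}u_3
\]
is a root. Our solution is the invertible series
\begin{equation}\label{B}
\B^x=\F\,\Psi(x,X).
\end{equation}

\begin{Theorem}\label{thTE}
In $\Hh^{\otimes6}$ one has
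\begin{equation}\label{TE}
\B_{1,2,4}^x\B_{1,3,5}^{xy'}\B_{2,3,6}^y\B_{4,5,6}^{y'}=
\B_{4,5,6}^y\B_{2,3,6}^{y'}\B_{1,3,5}^{xy}\B_{1,2,4}^x.
\end{equation}
\end{Theorem}

\begin{proof}
Consider the roots
\begin{align*}
U&=X_{1,2,4}=v_1-v_4-qu_1+qu_2-q^{-1}u_4,\\
V&=\sigma_{4,5,6}X_{2,3,6}=v_2-v_5-qu_2+qu_3+q^{-1}u_4-q^{-1}u_5,\\
W&=X_{4,5,6}=v_4-v_6-qu_4+qu_5-q^{-1}u_6.
\end{align*}
From eqn~(\ref{sigma}) we find
\begin{gather*}
\sigma_{4,5,6}\sigma_{2,3,6}\sigma_{1,3,5}X_{1,2,4}=U,\qquad
\sigma_{4,5,6}\sigma_{2,3,6}X_{1,3,5}=U+W,\\
\sigma_{1,2,4}\sigma_{1,3,5}\sigma_{2,3,6}X_{4,5,6}=V,\qquad
\sigma_{1,2,4}\sigma_{1,3,5}X_{2,3,6}=W,\\
\sigma_{1,2,4}X_{1,3,5}=U+V.
\end{gather*}
Give $U,V,W$ the spectral parameters $x,y,y'$, give a sum of roots the
product of their parameters, and omit the parameters from the notation.
Collect the substitutions on the left and cancel them by eqn~(\ref{FTE}).
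Then eqn~(\ref{TE}) becomes
\begin{equation}\label{four}
\Psi(U)\Psi(U+W)\Psi(V)\Psi(W)=\Psi(V)\Psi(W)\Psi(U+V)\Psi(U).
\end{equation}

The pairings are
\begin{gather*}
\pr UV=\pr WU=-q^{-1},\qquad\pr VU=\pr UW=q,\\
\pr VW=-q,\qquad\pr WV=q^{-1}.
\end{gather*}
Thus $U\to V$, $W\to U$ and $q^2V\to W$. By eqn~(\ref{scale}), the shift in
the last arrow does not affect $\Psi(V)$. It does affect the root
$Z=q^2V+W$, which has parameter $yy'$, and it gives
\[
\pr UZ=-q+q=0,\qquad\pr ZU=q^{-1}-q^{-1}=0.
\]
So $\Psi(U)$ commutes with $\Psi(Z)$. The chain of equalities used in
\cite{KV} now applies, with Proposition~\ref{prpent} in place of the
ordinary five-term identity:
\begin{align*}
\Psi(U)\Psi(U+W)\underline{\Psi(V)\Psi(W)}
&=\underline{\Psi(U)\Psi(U+W)\Psi(W)}\Psi(Z)\Psi(V)\\
&=\Psi(W)\underline{\Psi(U)\Psi(Z)}\Psi(V)\\
&=\Psi(W)\Psi(Z)\underline{\Psi(U)\Psi(V)}\\
&=\underline{\Psi(W)\Psi(Z)\Psi(V)}\Psi(U+V)\Psi(U)\\
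&=\Psi(V)\Psi(W)\Psi(U+V)\Psi(U).
\end{align*}
This is eqn~(\ref{four}).
\end{proof}

We have $q[X]=\vv_1\uu_1^{-1}\uu_2\uu_3^{-1}\vv_3^{-1}$. Hence, by
eqn~(\ref{degzero}), the degree zero part of $\B^x$ is the solution of
\cite{KV}, written in the representation where $\vv$ is diagonal.

\section{The Yang--Baxter equation and commuting transfer matrices}

The traces below are over infinite dimensional spaces, so we justify them
first. Call an operator in $\Hh^{\otimes d}$ \emph{tame}, with an integer
matrix $S$ as its \emph{symbol}, if it preserves the degree and there is a
finite set $E\subset\ZZ^d$ such that it takes monomials of exponent $n$ to
combinations of monomials with exponents in $Sn+E$. A power series is tame
if all its coefficients are tame with the same symbol. Products of tame
series are tame, and their symbols multiply.

The series $\B^x$ and its inverse are tame. Indeed, the coefficient of $x^k$
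in $\B^x$ acts on exponents by
\begin{equation}\label{expo}
(n_1,n_2,n_3)\mapsto(n_1+n_2-n_3+k,\ n_3-k,\ n_2+k).
\end{equation}

\begin{Lemma}\label{letrace}
Call some of the lines auxiliary. Let $\cA$ be the span of the monomials on
these lines whose exponents lie in a fixed coset of a lattice $L$. Let $Y$
be a tame series which preserves the tensor product of $\cA$ with the other
lines. Let $S$ be the auxiliary diagonal block of its symbol, and suppose
that $1-S$ is injective on $L$.

Then the partial trace of $Y$ over the part of $\cA$ of a given degree is a
finite sum, in each order and on each vector. It is unchanged if $Y$ is
replaced by $QYQ^{-1}$, where $Q^{\pm1}$ are tame series on the auxiliary
lines which preserve $\cA$ and have mutually inverse symbols.
\end{Lemma}

\begin{proof}
Fix the order and a monomial on the other lines. Consider the sum
\[
\sum_{\alpha,\beta,\gamma}Q_{\alpha\beta}Y_{\beta\gamma}
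(Q^{-1})_{\gamma\alpha}
\]
over monomials of the given degree in $\cA$. In a nonzero term, the exponents
of $\beta$ and $\gamma$ are such that both $n_\gamma-n_\beta$ and
$n_\beta-Sn_\gamma$ lie in fixed finite sets. So $(1-S)n_\gamma$ lies in a
finite set, and therefore so do $n_\gamma$, $n_\beta$ and $n_\alpha$. The sum
is finite. Summing over $\alpha$ last gives the trace of $QYQ^{-1}$, and
summing over $\alpha$ first gives the trace of $Y$. The case $Q=1$ is the
first assertion.
\end{proof}

Fix $N\ge1$, and call the space $\Hh^{\otimes N}$ a \emph{row}. For two rows
$1,2$ and one line $0$ define
\begin{equation}\label{R}
\Bb^x_{1,2,0}=\B^x_{1:N,2:N,0}\cdots\B^x_{1:1,2:1,0},\qquad
\R^x_{1,2}=\Tr_0\bigl(p^{D_0}\Bb^x_{1,2,0}\bigr).
\end{equation}
By eqn~(\ref{expo}), the outgoing exponent of the line $0$ does not depend on
the incoming one, so Lemma~\ref{letrace} applies with $S=0$. The matrix
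elements of $\Bb^x$ do not involve $p$. The sum over degrees is therefore a
power series in $p$.

By eqn~(\ref{expo}) again, $\R^x$ preserves the sum of the exponents in each
row, and it is tame with symbol
\begin{equation}\label{Rsymbol}
(n_{1:j},\ n_{2:j})\mapsto(n_{1:j}+n_{2:j}-n_{2:j-1},\ n_{2:j-1}),\qquad
j\bmod N.
\end{equation}
We shall see in Proposition~\ref{prR} that $\R^0$ is a substitution. Hence
$\R^x$ has a tame inverse, with the inverse symbol.

\begin{Theorem}\label{thYBE}
For every $N\ge1$,
\begin{equation}\label{YBE}
\R_{1,2}^x\R_{1,3}^{xy}\R_{2,3}^y=\R_{2,3}^y\R_{1,3}^{xy}\R_{1,2}^x.
\end{equation}
\end{Theorem}

\begin{proof}
Take three rows $1,2,3$ and three lines $4,5,6$. Applying eqn~(\ref{TE})
with $y'=y$ once for each $j=1,\ldots,N$, we get
\[
\Bb_{1,2,4}^x\Bb_{1,3,5}^{xy}\Bb_{2,3,6}^y\,\B_{4,5,6}^y=
\B_{4,5,6}^y\,Y,\qquad Y=\Bb_{2,3,6}^y\Bb_{1,3,5}^{xy}\Bb_{1,2,4}^x.
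\]
In the symbol of $Y$, the outgoing exponents of the lines $4,5,6$ are
$n_{2:N}$, $n_{3:N}$ and $n_{3:N-1}$. For $N=1$ the last of these is replaced
by $n_5$. In either case the auxiliary block is nilpotent. Apply
Lemma~\ref{letrace} with $Q=\B^y_{4,5,6}$, and sum over the auxiliary degrees
with the weight $p^{D_4+D_5+D_6}$. Each of the two traces factorizes into
three traces of the form (\ref{R}).
\end{proof}

Now close a second direction. Take rows $1,\ldots,M$ and an auxiliary row
$0$. For $s\in\ZZ$, let $\Tr_{0,s}$ be the trace over the subspace of the
row $0$ where the exponents sum to $s$. Put
\[
\mathsf{M}_0(x)=\R^x_{1,0}\cdots\R^x_{M,0},\qquad
\T_s(x)=\Tr_{0,s}\bigl(r^{D_0}\mathsf{M}_0(x)\bigr).
\]

\begin{Theorem}\label{thT}
Let $M$ and $N$ be coprime. Then $\T_s(x)$ is a well defined power series in
$x$ and $r$ of operators in $\Hh^{\otimes MN}$, and
\[
[\T_s(x),\T_{s'}(y)]=0\qquad\text{for all }s,s'\in\ZZ.
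\]
\end{Theorem}

\begin{proof}
By eqn~(\ref{Rsymbol}), the auxiliary block of the symbol of
$\mathsf{M}_0(x)$ is the cyclic shift of $\ZZ^N$ by $M$ steps. It fixes no
nonzero vector with zero sum, so the trace exists by Lemma~\ref{letrace}.
For two auxiliary rows, eqn~(\ref{YBE}) gives
\[
\mathsf{M}_0(x)\mathsf{M}_{0'}(xy)\,\R^y_{0,0'}=
\R^y_{0,0'}\,\mathsf{M}_{0'}(xy)\mathsf{M}_0(x).
\]
The auxiliary block is now the direct sum of two such shifts, and
$\R^y_{0,0'}$ preserves both sums $s,s'$. Lemma~\ref{letrace} yields
$[\T_s(x),\T_{s'}(xy)]=0$. The coefficient of $x^{m+n}y^n$ in this equation
is the commutator of the $m$-th coefficient of $\T_s$ with the $n$-th
coefficient of $\T_{s'}$.
\end{proof}

In this model each site of a periodic $M\times N$ lattice carries a chiral
boson on a circle. Going round the two cycles of the lattice rotates the
circle by $p$ and by $r$. At $p=r=0$ and in degree zero we get layer transfer
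matrices for the solution of \cite{KV}.

\section{Connection with quantum toroidal algebras}

Within a row we extend the indices to all integers by
\[
u_{j+N}=pu_j,\qquad v_{j+N}=pv_j,
\]
and introduce the labels
\begin{align*}
e_j&=v_j-qu_j+q^{-1}u_{j-1},& k_j^+&=e_j+f_j,\\
f_j&=-v_{j-1}+qu_j-q^{-1}u_{j-1},& k_j^-&=e_j+f_{j+1}.
\end{align*}
Explicitly,
\[
k_j^+=v_j-v_{j-1},\qquad k_j^-=qu_{j+1}-(q+q^{-1})u_j+q^{-1}u_{j-1}.
\]
In a tensor product of vertex operators on several rows we often omit their
common argument $z$. Put
\[
\varkappa=\nu\quad\text{if }N>1,\qquad
\varkappa=\nu\,\frac{1-q^2p}{q(1-p)}\quad\text{if }N=1.
\]

\subsection{Calculation of the operator $\R^x$}

\begin{Proposition}\label{prR}
One has
\begin{equation}\label{first}
\R^x=\G\bigl(1+x\rr+O(x^2)\bigr),\qquad
\rr=\varkappa^{-1}\sum_{j=1}^N\oint e_j(z)\otimes f_j(z),
\end{equation}
where $\G$ is the substitution
\begin{equation}\label{G}
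\begin{aligned}
u_{1:j}&\mapsto u_{1:j},&u_{2:j}&\mapsto u_{2:j+1}+u_{1:j}-u_{1:j+1},\\
v_{2:j}&\mapsto v_{2:j+1},&v_{1:j}&\mapsto v_{1:j}+v_{2:j}-v_{2:j+1}.
\end{aligned}
\end{equation}
\end{Proposition}

\begin{proof}
Let $u_*,v_*$ be the labels of the auxiliary line in eqn~(\ref{R}). Moving
the substitutions to the left by eqn~(\ref{sigma}), we get
\[
p^{D_0}\Bb^x=\Ff\,\Psi(x,X_N)\cdots\Psi(x,X_2)\,\Psi(x,\lambda+\mu).
\]
Here $\Ff=p^{D_0}\F_{1:N,2:N,0}\cdots\F_{1:1,2:1,0}$, the label $X_j$ is
$e_j$ on the first row plus $f_j$ on the second, and
\[
\lambda=-v_*-q^{-1}u_*,\qquad\mu=v_{1:1}-qu_{1:1}+qu_{2:1}.
\]

The substitution $\Ff$ acts as in eqn~(\ref{G}) on all $u_{1:j}$ and on
$u_{2:j}$ with $1\le j<N$, while
\[
u_{2:N}\mapsto u_{1:N}+pu_*,\qquad u_*\mapsto u_{2:1}-u_{1:1}.
\]
So for an auxiliary monomial $m$, the polynomial $\Ff(m)$ contains no
auxiliary variables. If $h$ is a polynomial on the two rows, then
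$(\Tr_0\Ff)h$ is the sum over $m$ of the coefficient of $m$ in
$\Ff(h)\Ff(m)$. This is $\Ff(h)$ with each $m$ replaced by $\Ff(m)$. Hence
$\Tr_0\Ff=\G$.

It remains to treat the first order term of the last dilogarithm. On
auxiliary labels we have $\lambda(z)\Ff=\Ff\,(\theta\lambda)(z)$, where
\[
\theta u_*=p^{-1}(u_{2:N}-u_{1:N}),\qquad\theta v_*=p^{-1}v_{2:N}.
\]
Therefore
\[
\Tr_0\bigl(\Ff\,\mu(z)\lambda(z)\bigr)=
\Tr_0\bigl(\lambda(z)\Ff\,\mu(z)\bigr)=\G\,(\theta\lambda)(z)\,\mu(z).
\]
The cyclic permutation is legitimate, because for a given matrix element and
a given power of $p$ only finitely many auxiliary monomials contribute.
Now $\theta\lambda+\mu=X_1$. For $N>1$ the labels $\theta\lambda$ and $\mu$
involve different lines. For $N=1$ we have $\pr{\theta\lambda}\mu=-qp$ and
$\pr\mu{\theta\lambda}=(qp)^{-1}$, so eqn~(\ref{wick}) produces the factor
$\varphi_{-qp}(1)=\nu/\varkappa$. In both cases we obtain
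eqn~(\ref{first}).
\end{proof}

For $N=1$ the same calculation works in every order. Writing $e=e_1$ and
$f=f_1$, it gives
\begin{equation}\label{None}
\R^x=\G\sum_{n=0}^\infty\frac{x^n}{n!\,\nu^n}\oint
\frac{\prod_{i,j}\varphi_{-qp}(z_j/z_i)}{\prod_{i\ne j}g(z_i,z_j)}\;
\no{\prod_{i=1}^ne(z_i)\otimes f(z_i)},
\end{equation}
with the numerator expanded in powers of $p$.

Below we need two consequences of eqn~(\ref{G}):
\begin{equation}\label{Gconj}
\G^{-1}(e_j\otimes1)\G=e_j\otimes k_j^+,\qquad
\G^{-1}(1\otimes f_{j+1})\G=k_j^-\otimes f_j.
\end{equation}

\subsection{Realization of the toroidal algebra}

Given nonzero scalars $\mathbf{s}=(s_1,\ldots,s_M)$, let $\Hh(\mathbf{s})$
be the product of $M$ rows, equipped with the currents
\begin{equation}\label{currents}
\begin{aligned}
\cE_j(z)&=\sum_{a=1}^Ms_a\,1^{\otimes(a-1)}\otimes e_{j-a}\otimes
k^-_{j-a-1}\otimes\cdots\otimes k^-_{j-M},\\
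\cF_j(z)&=\sum_{a=1}^Ms_a^{-1}\,(k_j^+)^{\otimes(a-1)}\otimes f_j\otimes
1^{\otimes(M-a)},\\
\cK_j^+(z)&=(k_j^+)^{\otimes M},\qquad
\cK_j^-(z)=k^-_{j-1}\otimes\cdots\otimes k^-_{j-M}.
\end{aligned}
\end{equation}
Replacing $j$ by $j+N$ amounts to replacing $z$ by $pz$.

Let $\pi_l=p^{l/N}$ if $N$ divides $l$, and $\pi_l=0$ otherwise, so that
$\pr{v_i}{u_j}=\pi_{j-i}$. Define the deformed Cartan matrix and the
structure functions by
\[
C_l=(q+q^{-1})\pi_l-q^{-1}\pi_{l-1}-q\pi_{l+1},\qquad
\gamma_l=\varphi_{-C_l}(w/z).
\]
Then $\bar C_l=C_{-l}$, and
\begin{equation}\label{gamma}
\gamma_l=\frac{q^2z-\pi_lw}{z-q^2\pi_lw}\cdot
\frac{z-\pi_{l-1}w}{qz-q^{-1}\pi_{l-1}w}\cdot
\frac{z-q^2\pi_{l+1}w}{qz-q\pi_{l+1}w},
\end{equation}
where a fraction is omitted if its $\pi$ vanishes. Finally, put
$\delta_l=\sum_{n\in\ZZ}(\pi_lw/z)^n$ if $N$ divides $l$, and $\delta_l=0$
otherwise.

\begin{Proposition}\label{pralg}
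The currents $\cK_j^+$ commute among themselves, and so do the $\cK_j^-$.
Let the current with index $i$ have argument $z$, let the current with index
$j$ have argument $w$, and put $l=j-i$. Then
\begin{gather*}
\cK_i^+\cK_j^-=\gamma_{l-M}\gamma_l^{-1}\,\cK_j^-\cK_i^+,\\
\cK_i^+\cE_j=\gamma_{l-M}\,\cE_j\cK_i^+,\qquad
\cK_i^+\cF_j=\gamma_l^{-1}\,\cF_j\cK_i^+,\\
\cE_i\cK_j^-=\gamma_l\,\cK_j^-\cE_i,\qquad
\cF_i\cK_j^-=\gamma_l^{-1}\,\cK_j^-\cF_i,
\end{gather*}
with the functions expanded in $w/z$. Moreover,
\[
\cE_i\cE_j=\gamma_l\,\cE_j\cE_i,\qquad\cF_i\cF_j=\gamma_l^{-1}\,\cF_j\cF_i
\]
after clearing denominators, and
\begin{equation}\label{EF}
[\cE_i(z),\cF_j(w)]=
\varkappa\bigl(\delta_l\,\cK_i^-(z)-\delta_{l-M}\,\cK_j^+(w)\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
On one row, pairings with $k^-$ in the first place or $k^+$ in the second
vanish. The others are
\begin{gather*}
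\pr{e_i}{e_j}=q^{-1}\pi_{l-1}-q\pi_l,\qquad
\pr{f_i}{f_j}=q^{-1}\pi_l-q\pi_{l+1},\\
\pr{e_i}{f_j}=-\overline{\pr{f_j}{e_i}}=q\pi_l-q^{-1}\pi_{l-1},\\
\pr{e_i}{k_j^-}=\pr{k_i^+}{e_j}=-C_l,\qquad\pr{k_i^+}{f_j}=C_l,\\
\pr{f_i}{k_j^-}=C_{l+1},\qquad\pr{k_i^+}{k_j^-}=C_{l+1}-C_l.
\end{gather*}
The relations involving $\cK^\pm$ hold term by term, by eqn~(\ref{wick}),
because the sums of pairings over the rows telescope. For instance, the
pairing of $\cK_i^+$ with the $a$-th term of $\cE_j$ is
\[
-C_{l-a}+\sum_{b=a+1}^M(C_{l-b+1}-C_{l-b})=-C_{l-M}.
\]

Let $\lambda,\mu$ be the labels of any terms of $\cE_i,\cE_j$. The list shows
that $\pr\lambda\mu+\overline{\pr\mu\lambda}=-C_l$. Thus
$c_{\lambda\mu}(z,w)=\gamma_l\,c_{\mu\lambda}(w,z)$ as rational functions.
Here $\pr\lambda\mu$ is $0$, $-C_l$ or $\pr{e_i}{e_j}$. In each case the
denominator of (\ref{gamma}) cancels the poles of $c_{\lambda\mu}$.
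Symmetrically, the numerator cancels those of $c_{\mu\lambda}$. So the
relation holds after clearing denominators. For $\cF_i,\cF_j$ the argument
is the same, with $C_l$ in place of $-C_l$.

The products $e_i(z)f_j(w)$ and $f_j(w)e_i(z)$ are the normal product times
the two expansions of one rational function
$\varphi_{\pr{e_i}{f_j}}(w/z)$. It has a simple pole at $z=\pi_{l-1}w$ if
$\pi_{l-1}\ne0$, and one at $z=\pi_lw$ if $\pi_l\ne0$. Taking the residues,
we get
\[
[e_i(z),f_j(w)]=
\varkappa\bigl(\delta_{l-1}\,k_i^-(z)-\delta_l\,k_j^+(w)\bigr).
\]
The $a$-th term of $\cE_i$ commutes with the $b$-th term of $\cF_j$ if
$a\ne b$. For $a>b$ they act on different rows. For $a<b$ one of their
pairings is plainly zero, and the other telescopes:
\[
\pr{k_j^+}{e_{i-a}}+\sum_{a<c<b}\pr{k_j^+}{k^-_{i-c}}
+\pr{f_j}{k^-_{i-b}}=0.
\]
Let $\Pi_a$ be the product of $k_j^+(w)$ on the rows $b\le a$ and
$k^-_{i-b}(z)$ on the rows $b>a$. The terms with $a=b$ contribute
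\[
\varkappa\sum_{a=1}^M(\delta_{l+a-1}\Pi_{a-1}-\delta_{l+a}\Pi_a)
=\varkappa(\delta_l\,\Pi_0-\delta_{l+M}\,\Pi_M),
\]
where $\Pi_0=\cK_i^-(z)$ and $\Pi_M=\cK_j^+(w)$. Thus the index of the second
delta function is $l+M$, and eqn~(\ref{EF}) is to be read with this index
in place of $l-M$:
\begin{equation}\label{EFfinal}
[\cE_i(z),\cF_j(w)]=
\varkappa\bigl(\delta_l\,\cK_i^-(z)-\delta_{l+M}\,\cK_j^+(w)\bigr).
\end{equation}
\end{proof}

Take $M=N$. Adjoin the necessary roots of $p$, and put
\[
q_2=q^2,\qquad q_3^N=p,\qquad q_1=(q_2q_3)^{-1},\qquad C=p^{1/2}.
\]
The currents $\cE_j(Cq_3^{-j}z)$, $\cF_j(q_3^{-j}z)$, $\cK^+_j(q_3^{-j}z)$
and $\cK^-_j(Cq_3^{-j}z)$ are $N$-periodic in $j$. Up to the normalization of
$\cE_j$, the relations just proved, with the commutator (\ref{EFfinal}), are
the current relations of the quantum toroidal algebra of $\mathfrak{gl}_N$.
Its parameters are $q_1,q_2,q_3$, and $C=q_3^{N/2}$ is the level of the
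evaluation modules \cite{FJM}. As in the double used in \cite{KV}, the
products of the constant terms of $\cK_j^+$ and $\cK_j^-$ are central, and
are not set equal to $1$.

For $N\le2$ we take the current relations as the definition of the algebra,
as is done in \cite{GN} for $N=1$. For $N\ge3$ the usual Serre relations hold
as well. Indeed, $h_a=(z_a-w)/(qz_a-q^{-1}w)$ satisfy
\[
h_1h_2-(q+q^{-1})h_1+1=
\frac{(q^{-2}-1)\,w\,(z_1-q^2z_2)}{(qz_1-q^{-1}w)(qz_2-q^{-1}w)}.
\]
Multiplication by $c_{e_ie_i}(z_1,z_2)=(z_1-z_2)/(z_1-q^2z_2)$ makes this
antisymmetric in $z_1,z_2$. That is the Serre relation for $e_i,e_{i+1}$.
For $e_i,e_{i-1}$, replace $w$ by $q^2w$ and divide by $h_1h_2$. For the
$f_i$, invert $q$ and reverse the indices. Finally, the pairs
$\cE,\cK^-$ and $\cF,\cK^+$ are obtained from one row by shifts of indices
and by Drinfeld's coproduct, which respects the Serre relations \cite{DI}.

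If $\mathbf{s}$ has length $N$, the currents of
$\Hh(\mathbf{s},\mathbf{s}')=\Hh(\mathbf{s})\otimes\Hh(\mathbf{s}')$ are
\begin{align*}
\Delta\cE_j(z)&=\cE_j(z)\otimes\cK^-_j(z/p)+1\otimes\cE_j(z/p),\\
\Delta\cF_j(z)&=\cF_j(z)\otimes1+\cK_j^+(z)\otimes\cF_j(z),\\
\Delta\cK_j^+(z)&=\cK_j^+(z)\otimes\cK_j^+(z),\qquad
\Delta\cK_j^-(z)=\cK_j^-(z)\otimes\cK_j^-(z/p).
\end{align*}
This is Drinfeld's coproduct for the toroidal algebra. It takes its usual
form after the above rescaling and conjugation by $1\otimes C^D$.

\subsection{The $R$-matrix}

The intertwining property is already contained in the first order of the
YBE. Let $\Pp$ denote the permutation of two tensor factors.

\begin{Proposition}\label{prtwo}
The operator $\Pp\R^x$ takes the currents of $\Hh(x,1)$ to those of
$\Hh(1,x)$. In particular,
\begin{align}
\R^x\,(1\otimes e_j+x\,e_{j+1}\otimes k_j^-)&=
(k_j^-\otimes e_{j+1}+x\,e_j\otimes1)\,\R^x,\label{intE}\\
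\R^x\,(f_j\otimes1+x\,k_j^+\otimes f_j)&=
(f_j\otimes k_j^++x\,1\otimes f_j)\,\R^x.\label{intF}
\end{align}
\end{Proposition}

\begin{proof}
Expand eqn~(\ref{YBE}) in $y$, using eqn~(\ref{first}). The order zero reads
$\R^x_{1,2}\G_{1,3}\G_{2,3}=\G_{2,3}\G_{1,3}\R^x_{1,2}$. With its help, the
first order becomes
\[
\R^x_{1,2}\,(\rr_{2,3}+x\,\G_{2,3}^{-1}\rr_{1,3}\G_{2,3})=
(\G_{1,3}^{-1}\rr_{2,3}\G_{1,3}+x\,\rr_{1,3})\,\R^x_{1,2}.
\]
The sum defining $\rr$ may be taken over any $N$ consecutive indices. So by
eqn~(\ref{Gconj}) the last equation says that
\[
\sum_{j=1}^N\oint Y_j(z)\otimes f_j(z)=0,
\]
where $Y_j(z)$ is the difference of the two sides of eqn~(\ref{intE}).

The coefficient of $z^m$ in $f_j(z)$ raises the degree by $m$ and changes the
exponent as $t_j/t_{j-1}$ does. These changes are different for different
pairs $(j,m)$ with $1\le j\le N$. Each coefficient is nonzero, as one sees by
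applying it to $1$ if $m\ge0$ and to $a_{j-1,-m}$ if $m<0$. Hence all the
$Y_j(z)$ vanish.

Expanding in $x$ instead, we get
\[
\R^y_{2,3}\,(\rr_{1,2}+y\,\G_{1,2}^{-1}\rr_{1,3}\G_{1,2})=
(\G_{1,3}^{-1}\rr_{1,2}\G_{1,3}+y\,\rr_{1,3})\,\R^y_{2,3}.
\]
Separating the coefficients of $e_j(z)$ on the first row in the same way
gives eqn~(\ref{intF}).

Eqns~(\ref{intE}),~(\ref{intF}) are the assertion for $\cE_{j+2}$ and
$\cF_j$. The assertion for $\cK_j^\pm$ follows from eqn~(\ref{EFfinal}) with
$M=2$, since its two delta functions have different supports.
\end{proof}

For two sequences $\mathbf{s},\mathbf{s}'$ of length $N$ define
\[
\RR^x=\prod_{a=1}^N\Bigl(\R_{1:a,2:N}^{xs_a/s'_N}\cdots
\R_{1:a,2:1}^{xs_a/s'_1}\Bigr).
\]
Here $a$ increases from left to right, and $1{:}a$, $2{:}b$ are the rows of
the two factors. This is a block of $N\times N\times N$ operators $\B$,
closed in one direction with the twist $p^D$.

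\begin{Theorem}\label{thR}
For every $N\ge1$,
\[
\Pp\RR^x\colon\ \Hh(x\mathbf{s})\otimes\Hh(\mathbf{s}')\longrightarrow
\Hh(\mathbf{s}')\otimes\Hh(x\mathbf{s})
\]
is an isomorphism of representations of the quantum toroidal algebra of
$\mathfrak{gl}_N$. For any three sequences of parameters,
\[
\RR_{1,2}^x\RR_{1,3}^{xy}\RR_{2,3}^y=\RR_{2,3}^y\RR_{1,3}^{xy}\RR_{1,2}^x.
\]
\end{Theorem}

\begin{proof}
Consider two adjacent rows $a,a+1$ in eqn~(\ref{currents}). The terms with
numbers $a$ and $a+1$ add up to a two-row current, multiplied by operators on
the other rows. On the rows $a,a+1$, every other term acts either as the
identity or as a two-row current $\cK^\pm$. By Proposition~\ref{prtwo}, the
operator $\Pp\R^{s_a/s_{a+1}}$ on these rows therefore intertwines all the
currents, exchanging $s_a$ and $s_{a+1}$. This applies whenever the ratio is
a scalar multiple of a formal spectral parameter.

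The operator $\Pp\RR^x$ is the product of $N^2$ such exchanges, which carry
the rows of the first factor past those of the second. Each is invertible,
and the first assertion follows.

Multiply the two sides of the YBE by the permutation of the first and third
factors. They become products of exchanges along two reduced words for one
permutation of the $3N$ rows. Such words are related by commutations and
braid moves, and each braid move is an instance of eqn~(\ref{YBE}).
\end{proof}

For $N=1$ the currents and $\R^x$ preserve the powers of $t$. On the
subspace $\Hh_0=\KK[a_1,a_2,\ldots]$, the currents give the Fock
representation of the toroidal algebra of $\mathfrak{gl}_1$
\cite{FHHSY,GN}.

\begin{Corollary}
On $\Hh_0\otimes\Hh_0$, the operator $\Tr_3(p^{D_3}\B^x_{1,2,3})$, given by
eqn~\textup{(\ref{None})}, equals the image of the universal $R$-matrix up
to a scalar power series in $x$.
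\end{Corollary}

\begin{proof}
The image $\R'$ of the universal $R$-matrix for $\Delta$ is a power series in
$x$ which preserves the degree and intertwines $\Delta$ with the opposite
coproduct \cite{GN}. So it satisfies eqns~(\ref{intE}),~(\ref{intF}).
Subtract from $(\R^x)^{-1}\R'$ the scalar series by which it acts on
$1\otimes1$. If the difference is nonzero, its lowest coefficient kills
$1\otimes1$ and commutes with $1\otimes e(z)$ and $f(z)\otimes1$.

Up to an invertible scalar series, $e(z_1)\cdots e(z_n)1$ is
$\exp\sum_{k>0}b_ka_k(z_1^k+\cdots+z_n^k)$ with all $b_k\ne0$. The
coefficients of these exponentials, for all $n$, span $\Hh_0$. The same holds
for $f$. Thus $1\otimes1$ is a cyclic vector, and the lowest coefficient is
zero, a contradiction.
\end{proof}

\end{document}
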